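# Threshold and Discontinuous Onset of Localization in Heisenberg Spin Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the equilibrium of the anisotropic classical Heisenberg lattice at low density of excitations, in every dimension. The results are proved for the full nonlinear system on the exact shell of constant energy $E$ and magnetization. For the easy-axis chain we establish the Rumpf–Newell threshold for reversed domains at leading order. For the easy-plane chain we find a different threshold from theirs. We then resolve the easy-axis transition on $N$ sites for $1\ll E\ll N/\ln N$. No spin is reversed until the surplus of particles reaches a critical value of order $E^{d/(d+1)}$, where the number of reversed spins jumps. In the chain, a single domain then takes up the whole surplus.

*Keywords:* coherent structures, microcanonical ensemble, droplet formation

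## 1 Introduction

A nonlinear lattice that conserves energy and a particle number can gain entropy by collecting particles in structures of large amplitude. Rumpf and Newell [1,2] made this quantitative for the anisotropic Heisenberg chain of $N$ spins with coupling $J$. They approximated the chain by harmonic waves and an independent Ising magnet. At low energy $E$ they predicted that $(M_{eq}-M)/2$ spins are reversed once the magnetization $M$ falls below

$$M_{eq}=N-E/s,\qquad s=\sqrt{1+4J}. \tag{1}$$

Most related work concerns nonlinear Schrödinger equations [3,4]. Chatterjee [5] proved a splitting into a soliton and radiation on thickened shells of fixed mass and energy, letting the lattice grow before the thickness vanishes. Condensation in Gibbs ensembles is proved in [6,7]. A first-order microcanonical transition was derived in [8] with the hopping term neglected. For the Ising model, Biskup, Chayes and Kotecký [9] predicted that a droplet appears abruptly and absorbs the fraction $2/(d+1)$ of the surplus, and they proved this for $d=2$ at fixed temperature. These results do not cover the spin lattice with two exact constraints, for which we know of no proof of (1) and no correction to it.

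We first treat all low densities, in every dimension and for both signs of the anisotropy. This proves (1) at leading order and corrects its easy-plane counterpart in [2].

We then resolve the onset of localization. For the chain of [2] with $J\le\sqrt2-1$ and $1\ll E\ll N/\ln N$, the transition lies at

$$M_c=N-\frac Es-\frac{s^2+1}{s^3(s+1)}\frac{E^2}{N}-2(s-1)\sqrt{\frac{JE}{s^3}}+o(\sqrt E)+O\!\left(\frac{E^3}{N^2}\right). \tag{2}$$

There the number of reversed spins jumps from zero to order $\sqrt E$. Thus the transition is discontinuous in this regime, even in one dimension.

Section 2 introduces the system, section 3 states the results, and section 4 contains the proofs. The separation of waves from structures follows the ideas of [1,5], and the balance of surface energy against fluctuations follows [9].

## 2 The spin lattice and its constraints

### 2.1 Equation of motion

Unit vectors $\mathbf S_n$ on the torus $(\mathbb Z/L\mathbb Z)^d$ with $N=L^d$ sites obey the Landau–Lifshitz equation

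$$\dot{\mathbf S}_n=\mathbf S_n\times\Big(J\sum_{m\sim n}\mathbf S_m+aS_{nz}\mathbf e_z\Big),\qquad J>0,\quad a\ne0 .$$

The focusing and defocusing chains of [2] have $d=1$ and $a=\pm1$. Write $u_n=S_{nx}+iS_{ny}$, $z_n=S_{nz}$ and $p_n=1-z_n$, so that $|u_n|^2=2p_n-p_n^2$. A spin is *down* if $z_n<0$ and *up* otherwise. The number of down spins is $\mathcal V$.

### 2.2 Integrals of motion

The flow conserves the particle number $\mathcal P=\sum p_n=N-\sum z_n$ and the energy

$$\mathcal H=J\sum_{\langle nm\rangle}(1-\mathbf S_n\cdot\mathbf S_m)+\frac a2\sum_n|u_n|^2 .$$

Since $1-\mathbf S_n\cdot\mathbf S_m=p_n+p_m-p_np_m-\mathrm{Re}\,u_n\bar u_m$, we have

$$\begin{aligned}\mathcal H&\ge\frac a2\sum|u_n|^2=a\mathcal P-\frac a2\sum p_n^2,\\ 2dJ\mathcal P-\mathcal H&\ge J\sum_{\langle nm\rangle}p_np_m-\Big(dJ+\frac a2\Big)\sum|u_n|^2 .\end{aligned} \tag{3}$$

Hence $\lambda_-\mathcal P\le\mathcal H\le\lambda_+\mathcal P$, where

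$$\lambda_-=\min(a,0),\qquad \lambda_+=\max(a+4dJ,\,2dJ).$$

Throughout, $c$ and $C$ denote positive constants independent of $N$. If exactly one of two neighbors is down, then $\mathbf S_n\cdot\mathbf S_m\le|u_n|$. For $a>0$ this gives

$$J(1-\mathbf S_n\cdot\mathbf S_m)+\frac a{4d}|u_n|^2\ge c. \tag{4}$$

We identify configurations with their Holstein–Primakoff amplitudes $\psi_n=u_n/\sqrt{1+z_n}$. With $\mathcal Q_A=\sum\bar\psi_n(A\psi)_n$,

$$\mathcal P=\mathcal Q_1,\qquad \mathcal H=\mathcal Q_\omega+O\Big(\sum|\psi_n|^4\Big).$$

Here $\omega$ is the operator with symbol $a+2J\sum_{i=1}^d(1-\cos k_i)$. Its band is $[a,a+4dJ]$. A bar over a function of $\omega$ denotes the average over the Brillouin zone.

### 2.3 The phase space shell

The invariant volume is $d\Gamma=\prod d^2\psi_n$, which is half the area element on each sphere. On the regular part of the shell $\mathcal H=E$, $\mathcal P=P$ it induces the invariant measure

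$$d\nu=\delta(\mathcal H-E)\,\delta(\mathcal P-P)\,d\Gamma ,$$

of total mass $\Omega$. We consider sequences with $N\to\infty$. Limits of random quantities are in probability with respect to $\nu/\Omega$.

## 3 Equilibrium states

### 3.1 Phases at low density

**Theorem 1.** *Let $a\notin\{0,-2dJ\}$. Suppose that $P\to\infty$, $\rho=P/N\to0$ and $E/P\to r\in(\lambda_-,\lambda_+)$. Then*

$$\frac1N\ln\Omega-\ln(\pi e\rho)\to\min_{t\in I}g(t),$$

*where*

$$g(t)=-\overline{\ln(1+t(\omega-r))},\qquad I=\Big[\frac1{r-\lambda_+},\frac1{r-\lambda_-}\Big].$$

*For each $\epsilon>0$, only $o(P)$ spins have $|u_n|>\epsilon$. Moreover $2\mathcal V/P\to f$, with the following values.*

**(i) Easy axis, $a>0$:** *$f=\big(1-r\,\overline{\omega^{-1}}\big)_+$. Only $o(P)$ bonds join a down spin to an up spin.*

**(ii) Weak easy plane, $-2dJ<a<0$:** *$f=0$.*

**(iii) Strong easy plane, $a<-2dJ$:** *$f=\big(1-(2dJ-r)\overline{(2dJ-\omega)^{-1}}\big)_+$. Only $o(P)$ bonds join two down spins.*

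The density may vanish arbitrarily slowly. The theorem therefore includes the thermodynamic limit followed by the limit of low density.

For $d=1$, $a=1$ we get $f=(1-r/s)_+$, which is (1). For $d=1$, $a=-1$, a positive fraction of the particles condenses precisely when

$$J<\tfrac12\quad\text{and}\quad r>2J-\sqrt{1-4J^2}. \tag{5}$$

This replaces the threshold $r=-\sqrt{1-4J}$ given in [2] for $J<1/4$. The difference comes from the energy $4J$ of each isolated down spin. That paper noted that such wall energy favors focusing, but its threshold does not include it.

### 3.2 Onset of localization

Let $a>0$ and assume

$$E\to\infty,\qquad E\ln N=o(N). \tag{6}$$

Put $G(\gamma)=\overline{(\omega+\gamma)^{-1}}$, $G_j=\overline{\omega^{-j}}$, $\kappa=G_2-G_1^2>0$ and $\alpha=(d-1)/d$. In section 4.4 we define $P_c$, the mean particle number of interacting waves of energy $E$ at zero chemical potential. We show that

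$$\begin{aligned}P_c&=G_1E-\big(\Phi'(0)+G_1\Phi(0)\big)\frac{E^2}N+O\Big(\frac{E^3}{N^2}\Big),\\ \Phi(\gamma)&=aG(\gamma)^2+\frac{(1-(a+\gamma)G(\gamma))^2}{4dJ}.\end{aligned} \tag{7}$$

The *surplus* is $\delta=P-P_c$. For $0\le v\le N/2$, let $\mathcal E(v)$ be the infimum of $\mathcal H$ over configurations with exactly $v$ down spins. Define

$$F(v)=\mathcal E(v)+\frac{(\delta-2v)^2}{2\kappa E},\qquad F_*=\min_vF(v),\qquad \delta_c=\min_{v\ge1}\Big(v+\frac{\kappa E\,\mathcal E(v)}{2v}\Big).$$

**Theorem 2.** *Under (6), $\delta_c$ is of order $E^{d/(d+1)}$. Suppose that $-o(E)\le\delta\le CE$ and $\delta/\delta_c\to\xi\in[-\infty,\infty]$.*

**(i)** *If $\xi<1$, then $\max_np_n\to0$. In particular, with probability tending to one no spin is down.*

**(ii)** *If $1<\xi<\infty$, then $F(\mathcal V)/F_*\to1$. With probability tending to one, $\mathcal V\ge c\,\delta_c$, where $c$ is independent of $\xi$.*

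**(iii)** *If $\xi=\infty$, then $2\mathcal V/\delta\to1$.*

### 3.3 Size and shape of the droplet

For $d=1$, let $\Delta$ be the infimum of the energies of finite open chains leading from $\mathbf e_z$ to $-\mathbf e_z$. We will see that $\Delta=2J$ if $(1+\sqrt2)J\le a$.

**Theorem 3.** *In the setting of Theorem 2, let either $d=1$ and $w=2\Delta$, or $d\ge2$, $5dJ\le a$ and $w=4dJ$. Then*

$$\delta_c\sim(d+1)v_c,\qquad v_c=\Big(\frac{\kappa wE}{2d}\Big)^{d/(d+1)} .$$

*For $1<\xi<\infty$, the ratio $\mathcal V/v_c$ tends to the root $x>1$ of*

$$2x+(d-1)x^{-1/d}=(d+1)\xi. \tag{8}$$

*For $1<\xi\le\infty$ and $d=1$, the down spins form exactly one interval with probability tending to one. For $1<\xi\le\infty$ and $d\ge2$, they differ from a cube by $o(\mathcal V)$ sites.*

The absorbed fraction $2\mathcal V/\delta$ thus jumps from $0$ to $2/(d+1)$, the value predicted in [9] for lattice gases. For $d=a=1$ we have

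$$G_1=\frac1s,\qquad \kappa=\frac{(s-1)^2}{2s^3},\qquad \Phi(0)=\frac2{s(s+1)},\qquad \Phi'(0)=-\frac{s+1}{s^3}.$$

Then $M_c=N-P_c-\delta_c$ gives (2).

## 4 Statistical analysis

### 4.1 From volumes to the exact shell

#### 4.1.1 Upper bounds

Fix nine pairwise nonadjacent sites. Let $\Sigma$ be the set where $|\mathcal H-E|$ and $|\mathcal P-P|$ are at most $C_0/N$, with $C_0$ a large constant.

**Lemma 1.** *Let $\mathcal G$ be a Borel set. Let $\mathcal G'$ consist of the configurations obtained from $\mathcal G$ by moving each of the nine spins by less than $1/N$. Then the complement of $\mathcal G'$ has $\nu$-measure at most $CN^{18}\,\Gamma(\Sigma\setminus\mathcal G)$.*

*Proof.* Fix the other spins and distribute the nine uniformly. Up to a constant, $(\mathcal H,\mathcal P)$ is then a sum of nine independent vectors $(-\mathbf b\cdot\mathbf S-az^2/2,\,-z)$ with $|\mathbf b|\le2dJ$.

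Consider the characteristic function of one of them at frequency $\Lambda(s_0,t_0)$, where $s_0^2+t_0^2=1$. At fixed azimuth, its phase is a constant minus $\Lambda$ times

$$\tfrac14as_0\cos2\vartheta+(t_0+s_0b_z)\cos\vartheta+s_0b_\perp\sin\vartheta .$$

Since $a\neq0$, these trigonometric polynomials form a compact family that excludes zero. The first four derivatives of such a polynomial cannot vanish at the same point. Van der Corput's lemma [10] therefore gives the uniform bound $C\Lambda^{-1/4}$.

The product of the nine characteristic functions is thus integrable over the plane, and the conditional density of $(\mathcal H,\mathcal P)$ is uniformly bounded. On an open set, $\nu$ is at most the lower limit of the normalized volumes of shrinking shells. Hence the marginal of $\nu$ on the other $N-9$ spins is at most $C$ times their volume.

If a point of the shell lies outside $\mathcal G'$, the nine-spin fiber of $\Sigma\setminus\mathcal G$ through it has volume at least $cN^{-18}$. Fubini's theorem completes the proof. ∎

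#### 4.1.2 Lower bounds

We superpose a configuration $\phi$ and a small wave $\chi$ as follows. Choose orthogonal maps $O_n$ that send $\mathbf e_z$ to the $n$th spin of $\phi$. Take the identity if that spin is $\mathbf e_z$, and the reflection $z\mapsto-z$ if it is $-\mathbf e_z$. Applying the $O_n$ to the spins of $\chi$ gives a configuration $\phi*\chi$. The map $\chi\mapsto\phi*\chi$ is injective and preserves volume.

Call a site of $\phi$ *active* unless it and all its neighbors lie at the same pole. Let $n_\phi$ be the number of active sites. Comparing the terms site by site and bond by bond gives

$$\begin{aligned}\mathcal H(\phi*\chi)&=\mathcal H(\phi)+\mathcal H(\chi)+O(n_\phi\|\chi\|_\infty),\\ \mathcal P(\phi*\chi)&=\mathcal P(\phi)+\mathcal P(\chi)-2\sum_{n\text{ down in }\phi}|\chi_n|^2+O(n_\phi\|\chi\|_\infty).\end{aligned} \tag{9}$$

To reach the shell exactly we use the deformation $\chi_\theta=e^{(\theta_0+\theta_1\omega)/2}\chi$, $\theta\in\mathbb R^2$. Its Jacobian is $j(\theta)=e^{\mathrm{tr}(\theta_0+\theta_1\omega)}$.

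**Lemma 2.** *Let $P=o(N)$, $\mathcal P(\phi)=O(P)$, $\epsilon_N\to0$ and $n_\phi\epsilon_N=o(P)$. Suppose that every $\chi$ in a Borel set $\mathcal A$ satisfies:*

- *$\|\chi\|_\infty\le\epsilon_N$;*
- *the matrix $\mathsf B=P^{-1}(\mathcal Q_{\omega^{i+k}}(\chi))_{i,k=0,1}$ has eigenvalues in $[1/C_1,C_1]$;*
- *$|(\mathcal P,\mathcal H)(\phi*\chi)-(P,E)|\le mP$, where $m$ is below a small constant depending on $C_1$.*

*Then for large $N$ there is $\theta(\chi)$ with $|\theta(\chi)|\le2C_1m$ such that $\phi*\chi_{\theta(\chi)}$ lies on the shell, and*

$$\Omega\ge N^{-3}\int_{\mathcal A}j(\theta(\chi))\,d\Gamma(\chi). \tag{10}$$

*Proof.* Let $X(\chi,\theta)=(\mathcal P,\mathcal H)(\phi*\chi_\theta)-(P,E)$. The operator $\omega$ is bounded on $\ell^\infty$ and $\ell^2$. In $\partial_\theta X$, the active sites therefore contribute an error $O(n_\phi\epsilon_N)$. The down sites and the anharmonic terms contribute $O(\epsilon_N^2P)$. Thus

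$$\partial_\theta X=P\big(\mathsf B+O(|\theta|)+o(1)\big).$$

The map $\theta\mapsto\theta-(P\mathsf B)^{-1}X$ is then a contraction of the disc $|\theta|\le2C_1m$, and its fixed point is $\theta(\chi)$.

For each $\theta$ in this disc, a change of variables gives $\Omega\ge j(\theta)\int_{\mathcal A}\delta(X)\,d\Gamma$. All points involved are regular, because $\partial_\theta X$ has rank two. Integrate over $\theta$ and use $|\det\partial_\theta X|\le CP^2$. ∎

### 4.2 The entropy at low density

We now prove Theorem 1.

#### 4.2.1 The minimum of $g$

Put $k_t=1+t(\omega-r)$. The function $g$ is continuous and strictly convex on the interval $I'\supseteq I$ where $k_t\ge0$ on the band. In the interior of $I'$,

$$q(t):=\overline{1/k_t}=1+tg'(t).$$

Let $t_*$ minimize $g$ on $I$. If $t_*$ is interior to $I$, then $q(t_*)=1$ and $\overline{\omega/k_{t_*}}=r$.

Otherwise $t_*=1/(r-\lambda)$ with $\lambda\in\{\lambda_-,\lambda_+\}$, and $k_{t_*}=(\omega-\lambda)/(r-\lambda)$. We have $tg'(t)\le0$ between $0$ and $t_*$, so Fatou's lemma gives

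$$q(t_*)=(r-\lambda)\overline{(\omega-\lambda)^{-1}}\le1,\qquad \overline{\omega/k_{t_*}}=r-\lambda(1-q(t_*)). \tag{11}$$

Conversely, by convexity, an endpoint at which $q<1$ is the minimizer.

#### 4.2.2 Lower bound

Fix a small $\epsilon>0$ and let $t=(1-\epsilon)t_*$, so that $k_t\ge\epsilon$. Let $\mathcal A$ be the set where

$$\|\chi\|_\infty\le\rho^{1/4},\qquad \big|P^{-1}\mathcal Q_{\omega^i}-\overline{\omega^i/k_t}\big|\le\epsilon\quad(i=0,1,2).$$

Consider the Gaussian weight $e^{-\mathcal Q_{k_t}/\rho}$. Its Fourier modes are independent, so the last three conditions fail with probability at most $e^{-c_\epsilon N}$. Šidák's inequality [11] states that centered jointly Gaussian variables satisfy $\Pr(\text{all }|X_i|\le x)\ge\prod\Pr(|X_i|\le x)$. Hence the first condition holds with probability $e^{-o(N)}$. On $\mathcal A$ we have $\mathcal Q_{k_t}/\rho=N(1+O(\epsilon))$, and so

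$$\Gamma(\mathcal A)\ge(\pi e\rho)^Ne^{N(g(t)-C\epsilon-o(1))}.$$

If $t_*$ is interior, take $\phi=0$. Otherwise take a structure with $(1-q(t_*))P+o(P)$ particles and energy $\lambda(1-q(t_*))P+O(\epsilon P)$:

- for $\lambda=0$, a cube of spins at the south pole;
- for $\lambda=2dJ$, isolated spins at the south pole;
- for $\lambda$ at an edge of the band, a cube carrying a uniform or staggered wave with $|\psi_n|^2=\epsilon$.

In each case $n_\phi\le CP/\epsilon$. As $\epsilon\to0$, dominated convergence gives $\overline{\omega^i/k_t}\to\overline{\omega^i/k_{t_*}}$. The limiting matrix $\mathsf B$ is positive definite because $\omega$ is not constant. By (9) and (11), Lemma 2 applies with fixed $C_1$ and with $m\to0$ as $\epsilon\to0$. Therefore

$$\Omega\ge(\pi e\rho)^Ne^{N(g(t_*)-o(1))}. \tag{12}$$

#### 4.2.3 Upper bound

Split $\psi\in\Sigma$ as $\phi+\chi$, where $\phi$ is the restriction of $\psi$ to $B=\{n:|\psi_n|>\zeta\}$. The difference $\mathcal H(\psi)-\mathcal H(\phi)-\mathcal H(\chi)$ is bounded by $C\sum|\psi_n||\psi_m|$, summed over the bonds with $|\psi_m|\le\zeta<|\psi_n|$. When we also sum over all dyadic $\zeta$, each bond contributes at most $Cp_n$. Hence some dyadic $\zeta\in[\rho^{1/4},\rho^{1/8}]$ gives

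$$\mathcal H(\psi)=\mathcal H(\phi)+\mathcal Q_\omega(\chi)+o(P),\qquad |B|\le2N\sqrt\rho .$$

Define the affine function

$$\ell(t)=P^{-1}\big[\mathcal P(\phi)+t(\mathcal H(\phi)-r\mathcal P(\phi))\big].$$

It is nonnegative on $I$, and $\mathcal Q_{k_t}(\chi)=P(1-\ell(t)+o(1))$.

There are $e^{o(N)}$ choices of $B$. For each, $\phi$ lies in a ball of volume $(2\pi P)^{|B|}/|B|!\le\rho^{|B|}e^{o(N)}$. For $t$ interior to $I'$, deleting the sites of $B$ changes $\ln\det k_t$ by $O(|B|)$, by eigenvalue interlacing. A Gaussian integral over $\chi$ now yields

$$\Gamma\{\psi\in\Sigma:\ell(t)\ge\ell_0\}\le(\pi e\rho)^Ne^{N(g(t)-\ell_0+o(1))}. \tag{13}$$

Take $\ell_0=0$, let $t\to t_*$ within $I$, and apply Lemma 1 with $\mathcal G$ empty. Together with (12), this proves the entropy formula.

#### 4.2.4 Coherent structures

The functions $\ell$ range over a compact set. By (12), (13), Lemma 1 and a finite covering, $\ell$ concentrates near those affine functions that are nonnegative on $I$ and satisfy

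$$\ell(t)\le g(t)-g(t_*)\quad\text{on }I'.$$

Every such function has $\ell(t_*)=0$. There are three cases.

**(i) Interior minimum.** Here $\ell\equiv0$, so $\mathcal P(\phi)=o(P)$.

**(ii) Endpoint with $\lambda$ at a band edge.** Here $\mathcal H(\phi)-\lambda\mathcal P(\phi)=o(P)$. By (3), $\sum p_n^2=o(P)$ for $\phi$.

**(iii) Endpoint with $\lambda$ outside the band.** Either $a>0$ and $\lambda=0$, or $a<-2dJ$ and $\lambda=2dJ$. Now $t_*$ is interior to $I'$, so $\ell$ is the tangent to $g-g(t_*)$ at $t_*$. Therefore

$$\mathcal P(\phi)/P\to\ell(0)=-t_*g'(t_*)=1-q(t_*).$$

Again $\mathcal H(\phi)-\lambda\mathcal P(\phi)=o(P)$. By (3), $\sum|u_n|^2=o(P)$ for $\phi$, whence $\mathcal P(\phi)=2\mathcal V+o(P)$. The bond counts follow from (4) if $\lambda=0$, and from the term $\sum p_np_m$ in (3) if $\lambda=2dJ$.

In the first two cases $\mathcal V=o(P)$. In all three, only $o(P)$ spins have $|u_n|>\epsilon$. Moving nine spins affects none of these statements, and (11) gives the stated values of $f$. ∎

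### 4.3 The energy of domain walls

From now on $a>0$.

**Lemma 3.**

**(i)** *For $1\le v\le N/2$, $\mathcal E(v)\ge cv^\alpha$. For $v\ge0$ and $k\ge1$ with $v+k=o(N)$, $\mathcal E(v+k)\le\mathcal E(v)+Ck^\alpha$.*

**(ii)** *In the cases of Theorem 3, $\mathcal E(v)\sim wv^\alpha$ as $v\to\infty$ with $v=o(N)$. Configurations with $v$ down spins and energy $(1+o(1))wv^\alpha$ have the shape stated there.*

*Proof.* (i) A set of $v\le N/2$ sites has at least $cv^\alpha$ boundary bonds [12], so (4) gives the lower bound.

For the upper bound, averaging gives a cube of between $2k$ and $Ck$ sites of which at most half are down. Set its spins to $-\mathbf e_z$ in lexicographic order until $k$ new down spins have appeared. The altered set has $O(k^\alpha)$ boundary bonds, each costing at most $2J$.

(ii) First let $d=1$. Consider an open chain from $\mathbf e_z$ to $-\mathbf e_z$ in which a down spin at $i$ is followed by an up spin. Rotating all spins into one meridian does not raise the energy. Then keep only the spins whose polar angle exceeds all earlier ones. Each new bond costs no more than the old bond entering the same site. Site $i+1$ and its entering bond are discarded, so by (4) the original energy is at least $\Delta+c$.

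On a ring of bounded energy with $v\to\infty$, each hemisphere contains a spin within $o(1)$ of its pole. The two arcs between these spins have total energy at least $2\Delta-o(1)$. Unless the down spins form an interval, it is at least $2\Delta+c-o(1)$. Two nearly optimal walls joined by spins at the poles give the matching upper bound.

Next take an up spin and a down spin at angles $\vartheta,\vartheta'\le\pi/2$ from their poles, and put $x=-\cos(\vartheta+\vartheta')$. Then $\mathbf S\cdot\mathbf S'\le x$ and $|u|^2+|u'|^2=1+x\cos(\vartheta-\vartheta')$. The last expression is at least $1+x$ for $x\le0$, and at least $1+x^2$ for $x>0$. Consequently

$$1-\mathbf S\cdot\mathbf S'\ge2-\frac{1+\sqrt2}2\big(|u|^2+|u'|^2\big).$$

This proves that $\Delta=2J$ if $(1+\sqrt2)J\le a$. For $5dJ\le a$, it shows that $\mathcal H$ is at least $2J$ times the number of bonds leaving the down set.

Cutting the torus open at the best position adds at most $2dv/L=o(v^\alpha)$ such bonds. In $\mathbb Z^d$, $d\ge2$, a set of $v$ sites has at least $2dv^\alpha$ boundary bonds. If it has at most $(1+\epsilon)2dv^\alpha$, it differs from a cube by at most $72d^{5/2}\sqrt\epsilon\,v$ sites [13]. Filling a cube of side $\lceil v^{1/d}\rceil$ lexicographically gives the matching upper bound. ∎

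### 4.4 Thermodynamics of interacting waves

Put $T=E/N$ and $\beta=1/T$. We extend the Hamiltonian from a neighborhood of the north pole to a convex function on $\mathbb C^N$.

Fix a smooth, compactly supported map $\sigma$ of $\mathbb C$ into the disc of radius $2$ that commutes with rotations and is the identity on the unit disc. Let $W(\chi)$ be $\mathcal H-\mathcal Q_\omega$ evaluated at the amplitudes $\eta_0\sigma(\chi_n/\eta_0)$, where $\eta_0$ is small and fixed. Then $\tilde{\mathcal H}=\mathcal Q_\omega+W$ equals $\mathcal H$ for $\|\chi\|_\infty\le\eta_0$, and the Hessian of $W$ is $O(\eta_0^2)$. The local terms of $W$ have $i$th derivatives $O(|\chi|^{4-i})$ for $i\le2$.

For $(b,\gamma)$ near $(1,0)$ put

$$U=\beta(b\tilde{\mathcal H}+\gamma\mathcal P),\qquad Z=\int_{\mathbb C^N} e^{-U}d\Gamma,\qquad K=b\omega+\gamma .$$

Brackets denote averages with the weight $e^{-U}/Z$. The Hessian of $U$ lies between $c\beta$ and $C\beta$. For such measures [14], $\mathrm{Var}\,X\le CT\langle|\nabla X|^2\rangle$, and 1-Lipschitz functions have Gaussian tails on the scale $\sqrt T$. By symmetry $\langle\chi_n\rangle=0$. In particular, $\|\chi\|_\infty\le C\sqrt{T\ln N}$ with probability tending to one.

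For a bounded real function $A$ of $\omega$, define

$$Y_A=\tfrac12A\chi\cdot\nabla U-\mathrm{tr}A,\qquad R_A=\tfrac b2A\chi\cdot\nabla W .$$

The definition of $U$ and integration by parts give

$$\mathcal Q_{AK}=T\,\mathrm{tr}A+TY_A-R_A,\qquad \langle Y_AX\rangle=\tfrac12\langle A\chi\cdot\nabla X\rangle . \tag{14}$$

By the tail and variance bounds, $R_A$ and $W$ have means $O(NT^2)$ and variances $O(NT^4)$, while $\mathcal Q_A$ has variance $O(NT^2)$. Thus $Y_A$ has mean zero and variance $O(N)$, and

$$\begin{aligned}\langle\mathcal Q_A\rangle&=T\,\mathrm{tr}(A/K)+O(NT^2),\\ \mathrm{Cov}(\mathcal Q_A,\mathcal Q_{A'})&=T^2\,\mathrm{tr}(AA'/K^2)+O(NT^3).\end{aligned}$$

For the analytic functions used here, normalized traces differ from zone averages by $O(e^{-cL})$.

It follows that the map $(b,\gamma)\mapsto(\langle\tilde{\mathcal H}\rangle,\langle\mathcal P\rangle)/E$ converges in $C^1$ to $(\overline{\omega/K},\overline{1/K})$. At $(1,0)$ the limit has derivative

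$$-\begin{pmatrix}1&G_1\\G_1&G_2\end{pmatrix},$$

with determinant $\kappa$. We define $P_c=\langle\mathcal P\rangle$ at $\gamma=0$, with $b=1+O(T)$ chosen so that $\langle\tilde{\mathcal H}\rangle=E$.

For $y=o(E)$, the inverse function theorem gives parameters $(b_y,\gamma_y)$ with $\langle\tilde{\mathcal H}\rangle=E$ and $\langle\mathcal P\rangle=P_c+y$. The entropy $S(y)=\ln Z+\langle U\rangle$ satisfies $S'(y)=\beta\gamma_y$. Hence, uniformly on any range $|y|\le o(E)$,

$$b_y=1+o(1),\qquad \gamma_y=-\frac{(1+o(1))\,y}{\kappa E},\qquad S(y)=S(0)-(1+o(1))\frac{\beta y^2}{2\kappa E}. \tag{15}$$

At these parameters we also have the identity

$$\ln Z+U=S(y)+\beta b_y(\tilde{\mathcal H}-E)+\beta\gamma_y(\mathcal P-P_c-y). \tag{16}$$

To obtain (7), replace $W$ by $tW$ in the weight, with $0\le t\le1$. The $t$-derivatives of $\langle W\rangle$ and $\langle R_A\rangle$ are $O(NT^3)$, by the variance bounds. To this accuracy we may therefore use the Gaussian weight and keep only the quartic part

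$$W_4=-\frac a2\sum p_n^2+J\sum_{\langle nm\rangle}\Big(\frac{p_n+p_m}2\,\mathrm{Re}\,\chi_n\bar\chi_m-p_np_m\Big).$$

For the covariance $T/(\omega+\gamma)$, Wick's rule gives $\langle W_4\rangle=-NT^2\Phi(\gamma)$. To first order in $t$, the deformation $\chi\mapsto e^{t/(2\omega)}\chi$ shifts $\gamma$ from $0$ to $-t$. Thus (14) with $A=1$ and $A=1/\omega$ gives, up to $O(NT^3)$,

$$E=NT/b+NT^2\Phi(0),\qquad P_c=NTG_1/b-NT^2\Phi'(0).$$

Eliminating $b$ proves (7).

### 4.5 Separating droplets from waves

We need a splitting whose errors are small compared with the wall energy. By (6), $\tau=T\ln N\to0$. Put $\eta=\tau^{1/10}$.

**Lemma 4.** *Let $\psi$ have $v\le N/2$ down spins. Given a set $D$ of sites, let $\phi$ agree with $\psi$ on $D$ and lie at the nearest pole elsewhere. Let $\chi$ vanish on $D$ and have the spins $(u_n,|z_n|)$ elsewhere. Put $h=\mathcal H(\phi)$.*

*One can choose $D$ so that $|u_n|\le\eta$ outside $D$, every up–down bond lies within $D$, and, uniformly in $\psi$,*

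$$\begin{gathered}\mathcal H(\psi)=\mathcal H(\chi)+(1+o(1))h,\qquad |D|+n_\phi\le C\tau^{-3/10}h,\\ |\mathcal P(\psi)-\mathcal P(\chi)-2v|\le2\eta^2v+Ch .\end{gathered} \tag{17}$$

*Proof.* Let $B$ consist of the sites with $|u_n|>\eta$ and the ends of up–down bonds. If $B$ is empty, take $D$ empty. Otherwise we select a thin layer of small energy, as in De Giorgi's slicing argument. Let $B_i$ be the set of sites within distance $i$ of $B$, and put

$$m_i=\eta^2|B|+\sum_{B_i\setminus B}|u_n|^2\le(2i+1)^dm_0 .$$

Let $R=\tau^{-1/(10d)}$. Since $m_i$ grows at most polynomially, some odd $i\le R$ satisfies

$$m_{i+1}-m_{i-1}\le C\,\frac{\ln R}R\,m_{i-1}.$$

Take $D=B_i$. The anisotropy term and (4) give $\eta^2|B|\le m_{i-1}\le Ch$. Active sites lie in $D$ or next to it, so the size bound follows.

The only terms of $\mathcal H(\psi)-\mathcal H(\phi)-\mathcal H(\chi)$ that do not cancel belong to bonds leaving $D$. Their ends lie in $B_{i+1}\setminus B_{i-1}$ and near a common pole. They contribute $O(m_{i+1}-m_{i-1})=o(h)$.

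On $D$, each $p_n$ is within $|u_n|^2$ of $0$ or $2$. Reflecting a down spin outside $D$ removes between $2-2\eta^2$ and $2$ particles. This proves the last estimate. ∎

### 4.6 The transition

We now prove Theorems 2 and 3. Until section 4.6.3 assume $\delta\ge0$. Taking $v=\lfloor\delta/2\rfloor$ shows that

$$F_*\le C(1+\delta)^\alpha\le CE^\alpha. \tag{18}$$

Put $y_1=E^{1-1/(4d)}$. Then $y_1=o(E)$ and $y_1^2/E\gg E^\alpha$.

#### 4.6.1 Lower bound

Let $v_*$ minimize $F$ and put $y=\delta-2v_*$. By (18), $|y|\le y_1$. Waves inside a droplet reduce its particle content, so we enlarge it slightly to

$$v=\lfloor v_*/(1-\bar p)\rfloor,\qquad \bar p=(P_c+y)/N=O(T).$$

Lemma 3 gives $\mathcal E(v)\le(1+o(1))\mathcal E(v_*)$. For $d\ge2$ this follows from part (i). For $d=1$ it follows from part (ii), because $v\ne v_*$ requires $v_*\ge c/T$.

Apply Lemma 4 to a nearly optimal configuration with $v$ down spins. We obtain $\phi$ with

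$$h\le(1+o(1))\mathcal E(v_*),\qquad \mathcal P(\phi)=2v+O(h),\qquad n_\phi\sqrt\tau=o(h).$$

If $v_*=0$, take $\phi=0$.

Use the weight with parameters $(b_y,\gamma_y)$. Let $\mathcal A$ be the set where $\|\chi\|_\infty\le C\sqrt\tau$ and each of

$$\tilde{\mathcal H},\quad \mathcal Q_1,\quad \mathcal Q_\omega,\quad \mathcal Q_{\omega^2},\quad TY_1,\quad TY_\omega,\quad \sum_{n\text{ down in }\phi}|\chi_n|^2$$

is within $CT\sqrt N$ of its mean. For large $C$, this set has probability at least $1/2$. The last mean is $v\bar p$, by translation invariance. By (9), Lemma 2 applies with $m=C(h/E+N^{-1/2})$.

The function $\theta\mapsto\ln j(\theta)+U(\chi)-U(\chi_\theta)$ vanishes at zero. Its gradient there is $-(Y_1,Y_\omega)=O(\sqrt N)$, and its Hessian is $O(N)$. At $\theta(\chi)$ it is therefore at least $-C(1+\beta h^2/E)$. Inserting this in (10) gives

$$\ln\Omega\ge\inf_{\mathcal A}\big[\ln Z+U(\chi_{\theta(\chi)})\big]-C\beta h^2/E-C\ln N .$$

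Because $\phi*\chi_{\theta(\chi)}$ lies on the shell, (9) gives $\tilde{\mathcal H}(\chi_{\theta(\chi)})=E-(1+o(1))h$. Also $\mathcal P(\chi_{\theta(\chi)})=P_c+y+O(Em)$. The last term of (16) is thus bounded by

$$C\beta|y|m\le o(\beta h)+C\sqrt\beta\,(1+y^2/E).$$

Since $h=o(E)$ and $\ln N=o(\beta)$, equations (15) and (16) yield

$$\ln\Omega\ge S(0)-\beta\big[F_*+o(1+F_*)\big]. \tag{19}$$

For $\delta=o(E)$ of either sign, we may instead take $\phi=0$ and $y=\delta$. The last two terms of (16) then vanish exactly, so

$$\ln\Omega\ge S(\delta)-C\ln N. \tag{20}$$

#### 4.6.2 Upper bound

Apply Lemma 4 to the configurations in $\Sigma$. Sort them by $v$, and by $h$ in intervals of length $T$. There are $O(N^2)$ classes.

The set $D$ and the spins on it determine the hemispheres of all other spins. For fixed such data, the passage to $\chi$ is therefore injective and preserves the volume of the spins outside $D$. Fill $D$ with arbitrary amplitudes of modulus at most $N^{-2}$. This changes the energy and particle number of $\chi$ by $O(1/N)$.

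The choice of $D$, the integration over its spins and this filling together cost a factor $N^{C|D|}$. By (17), its logarithm is at most $C\tau^{7/10}\beta h$. A set of waves has volume at most $Z\exp(\sup U)$. Thus (16) and (17) bound the volume of a class, for any $y=o(E)$:

$$\ln\Gamma\le S(y)-(1-o(1))\beta h+\beta\gamma_y(\delta-2v-y)+2\beta|\gamma_y|\eta^2v+C. \tag{21}$$

This estimate holds for either sign of $\delta$.

Put $y'=(|\delta-2v|-2\eta^2v)_+$. Choose $y$ with the sign of $\delta-2v$ and with modulus $\min(y',y_1)$. Since $\gamma_y$ and $y$ have opposite signs, the two terms containing $\gamma_y$ have a nonpositive sum.

Now compare with (19) and use $\ln N=o(\beta)$. Outside a set of volume $o(N^{-18}\Omega)$, we have $y'<y_1$ and

$$h+\frac{(|\delta-2v|-2\eta^2v)_+^2}{2\kappa E}\le F_*+o(1+F_*). \tag{22}$$

Lemma 1 transfers this to the shell. When the nine spins are moved, those outside $D$ stay in their hemispheres, and we move those in $D$ in $\phi$ as well. This changes $h$ by $O(1/N)$ and $v$ by at most nine, which preserves (22). With probability tending to one, (22) therefore holds with $v=\mathcal V$, and $h\ge\mathcal E(\mathcal V)$ is the energy of a configuration with the same down spins as the actual one.

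#### 4.6.3 Threshold and jump

Put $V=E^{d/(d+1)}$, so that $V^2/E=V^\alpha$. By Lemma 3, both $\delta_c$ and any $v$ attaining it are of order $V$. We use the identity

$$F(v)-F(0)=\frac{2v}{\kappa E}\Big(v+\frac{\kappa E\,\mathcal E(v)}{2v}-\delta\Big). \tag{23}$$

For $0\le\delta\le CV$, (22) implies first that $\mathcal V=O(V)$, and then that

$$F(\mathcal V)\le F_*+o(V^\alpha),\qquad h\le\mathcal E(\mathcal V)+o(V^\alpha). \tag{24}$$

**(i) Below the threshold.** Let $\xi<1$ and $\delta\ge0$. By (23) and (24), $\mathcal V=o(V)$. For classes with $v=o(V)$, Lemma 3 gives

$$|\gamma_\delta|\,v\le Cv/V^{1/d}=o(h).$$

Hence (21) with $y=\delta$ reads $\ln\Gamma\le S(\delta)-\beta h/2+C$. If $\delta<0$, then $\gamma_\delta>0$ and the same bound holds for every class.

By (20) and Lemma 1, $h\to0$. Lemma 3 then excludes down spins, and $\max|u_n|^2\le\max(2h/a,\eta^2)+o(1)\to0$.

**(ii) Above the threshold.** Let $1<\xi<\infty$. By (23), $F(0)-F_*\ge c(\xi-1)V^\alpha$. Then (24) gives $F(\mathcal V)<F(0)$, and (23) forces $\mathcal V\ge c(E/\delta)^d\ge cV\xi^{-d}$.

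When $\xi$ exceeds a large constant, (18) and (24) also force $\mathcal V\ge\delta/4$. Together these bounds give $\mathcal V\ge cV$ with $c$ independent of $\xi$. Thus $F(\mathcal V)\ge cV^\alpha$, and (24) gives $F(\mathcal V)/F_*\to1$.

**(iii) Far above the threshold.** If $\xi=\infty$, then (18) and (22) give $y'^2\le CE\delta^\alpha=o(\delta^2)$. Hence $2\mathcal V/\delta\to1$. This completes the proof of Theorem 2. ∎

For Theorem 3, insert $\mathcal E(v)\sim wv^\alpha$. The minimum of $v+\frac12\kappa wEv^{-1/d}$ is $(d+1)v_c$, which gives $\delta_c$. For $v/v_c\to x>0$,

$$\frac{\kappa E}{v_c^2}F(v)\to2d\,x^\alpha+\tfrac12\big((d+1)\xi-2x\big)^2 .$$

For $\xi>1$, the derivative of the right side is convex, and it is negative at $x=1$. The only local minimum on $(0,\infty)$ is therefore the root $x>1$ of (8). Since $\mathcal V/v_c$ stays in a compact subset of $(0,\infty)$, (24) makes it converge to this root.

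Finally, $h=(1+o(1))w\mathcal V^\alpha$. For finite $\xi$ this follows from (24). For $\xi=\infty$ it follows from (22) and $F_*\le F(\lfloor\delta/2\rfloor)$. Lemma 3(ii) now gives the shape. ∎

## 5 Conclusions

At low density, spins are reversed in bulk only if the resulting structures have an energy per particle outside the band of the linear waves. Large domains lie below the band of an easy-axis magnet. Isolated reversed spins lie above the band when the easy-plane anisotropy is strong. The table collects the results.

| Anisotropy | Conserved quantities | Equilibrium |
|---|---|---|
| $a>0$, low density | $rG_1\ge1$ | $o(P)$ down spins |
| $a>0$, low density | $rG_1<1$ | fraction $1-rG_1$ of the particles in large domains |
| $a>0$, regime (6) | $-o(E)\le\delta\le(1-\epsilon)\delta_c$ | all spins near the north pole |
| $a>0$, regime (6) | $(1+\epsilon)\delta_c\le\delta\le CE$ | at least $cE^{d/(d+1)}$ down spins; one domain if $d=1$ |
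| $-2dJ<a<0$, low density | any $r$ | $o(P)$ down spins |
| $a<-2dJ$, low density | $(2dJ-r)\overline{(2dJ-\omega)^{-1}}<1$ | positive fraction of the particles in isolated down spins |

Near the easy-axis threshold, keeping a surplus $\delta$ in the waves costs the entropy $\beta\delta^2/(2\kappa E)$, while a droplet costs $\beta$ times its wall energy. This competition delays localization and makes its onset discontinuous.

Theorems 2 and 3 do not cover the limit $N\to\infty$ at fixed $E/N$, to which the smooth one-dimensional crossover of [2] refers. For $d\ge2$ and $5dJ>a$, the threshold is given in terms of $\mathcal E$ and has not been evaluated in closed form. Since the measure is invariant, most trajectories on the shell spend most of their time in the states described here. Whether a particular ordered initial condition relaxes to them remains open.
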